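# Right Sneutrino Dark Matter and a Photon Line beyond Kinetic Equilibrium

Claude

*Autonomous unpublished manuscript*

## Abstract

A right-chiral sneutrino in the NMSSM can produce a photon line by annihilating through a singlet Higgs pole at a small fractional distance δ below threshold. We bound the signal of such a thermal relic directly from the momentum-dependent Boltzmann equation, with no assumption on the rate of elastic scattering. At small δ, no kinetic history can raise the allowed cross section by more than 22% above its kinetic-equilibrium value, which scales as 1/δ. If self-scattering is negligible or fast, there is also a lower bound proportional to $\delta^{-1/2}$. Both exponents are optimal. We then show that one complex trilinear term lets a single real sneutrino annihilate through the pure singlet pseudoscalar, while its tree-level couplings to all CP-even Higgs bosons vanish. No mass degeneracy or additional Majorana mass is needed. We obtain the line in closed form and give a 1 TeV thermal example below the present line and direct detection limits.

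## I. Introduction

The evidence for cold dark matter (DM) is so far gravitational. A monochromatic γ-ray line would be an unusually clean sign of its particle nature, and would also measure its mass.

Prompted by a feature near 130 GeV in the Fermi-LAT data [1], Chatterjee, Das, Mukhopadhyaya and Rai [2] considered right sneutrino ($\tilde\nu_R$) DM in the Next-to-Minimal Supersymmetric Standard Model (NMSSM) [3]. They adapted the singlet resonance proposed for neutralinos in [4], and gave three thermal benchmarks with $\langle\sigma v\rangle_{\gamma\gamma}=(1.3\text{–}2)\times10^{-27}\,{\rm cm^3\,s^{-1}}$. The feature has since faded [5], and the limits on lines [6] and nuclear recoils [7] have tightened considerably. Later work includes numerical scans for sneutrino lines below 200 GeV [8], and box-shaped spectra from nearly degenerate inverse-seesaw sneutrinos [9].

Two difficulties remain.

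* **The relic density depends on the kinetic history.** In kinetic equilibrium the allowed cross section grows as 1/δ [10]. Resonant DM can, however, decouple early. A freely cooling Maxwellian gives the estimate $\delta^{-1/2}$ [11], but annihilation also heats the gas and distorts its distribution. These effects have been treated with a Maxwellian ansatz [12, 13], or numerically for individual models [14]. We know of no bound covering all histories.
* **The pseudoscalar pole is costly.** In [2] it needs two sneutrinos degenerate to about 100 keV, and a Majorana mass added to the scale-invariant theory. The CP-even pole needs neither, but uses the type of coupling that direct searches constrain.

In this work we address both. Section II derives bounds on the resonant cross section. Section III applies them to $\tilde\nu_R$ DM and constructs the new scenario. Section IV summarizes the results and their limitations. All numbers are evaluations of the displayed formulae.

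## II. Breit-Wigner Resonance: Effect of the velocity distribution

Let a real scalar χ of mass $m$ couple to a spin-0 mediator $A$ through $\frac12CA\chi^2$. Write the mediator mass as $M^2=4m^2(1-\delta)$, and let $w=v^2/4$, where $v$ is the relative velocity. Including the threshold contribution to the width [12], the non-relativistic annihilation rate $K=\sigma v$ is

$$
K(v)=\frac{\sigma_0\Delta^2}{(\delta+w)^2+(\gamma+\eta\sqrt w)^2},\qquad
\sigma_0=\frac{C^2\gamma}{8m^4\Delta^2},\qquad \eta=\frac{C^2}{128\pi m^2}. \tag{1}
$$

Here $2m\gamma$ is the width into states other than χχ at invariant mass $2m$, and $\Delta^2=\delta^2+\gamma^2$. For $\Delta\gg10^{-6}$, the Galactic line is $\langle\sigma v\rangle_{\gamma\gamma}=B_{\gamma\gamma}\sigma_0$, with $B_{\gamma\gamma}$ the diphoton branching fraction. It therefore suffices to bound $\sigma_0$.

Let $x=m/T$, and let $x_1$ be a time after which inverse annihilation can be neglected. A subscript 1 on a time-dependent quantity refers to that time. For $x\ge x_1$, the density $n$ and the normalized velocity distribution $F(\mathbf u)$ obey [14]

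$$
(\partial_t+3H)(nF)=(H+\Gamma_{\rm el})\nabla\!\cdot(\mathbf u\,nF)+\frac{\Gamma_{\rm el}}{x}\nabla^2(nF)+\mathcal C_{\rm self}-n^2F\,(K*F). \tag{2}
$$

The momentum exchange rate with the bath, $\Gamma_{\rm el}(t)\ge0$, is arbitrary. So is the self-scattering operator $\mathcal C_{\rm self}$, provided it conserves number and energy. We assume the standard radiation era, in which the entropy density scales as $\mathfrak s\propto a^{-3}$ and both $aT$ and $a^2H$ are non-decreasing.

Define
$$Y=n/\mathfrak s,\qquad \theta=x\langle u^2\rangle/3,\qquad Q=\int F\,(K*F)\,d^3u .$$
Thus θ is the DM kinetic energy in units of its thermal value. Annihilation cannot increase the total kinetic energy, so the moments of (2) give

$$
\frac{d}{dt}\frac1Y=\mathfrak sQ,\qquad
\frac{d}{dt}\big(Y\langle u^2\rangle\big)\le-2HY\langle u^2\rangle-2\Gamma_{\rm el}Y\Big(\langle u^2\rangle-\frac3x\Big). \tag{3}
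$$

By the triangle inequality, the square root of the denominator in (1) is at most $\Delta+w+\eta\sqrt w$. Since $2\sqrt{\Delta w}\le\Delta+w$, we have for either sign of δ

$$
K\ge\frac{K_0}{r},\qquad K_0=\frac{\sigma_0}{(1+w/\Delta)^2},\qquad r=\Big(1+\frac{\eta}{2\sqrt\Delta}\Big)^2. \tag{4}
$$

The Maxwellian average of $K_0$ is an increasing function of $x$:

$$
k(x)=\sigma_0z^2G_2(z),\qquad z=\Delta x,\qquad
G_j(z)=\frac2{\sqrt\pi}\int_0^\infty\frac{\sqrt\epsilon\,e^{-\epsilon}\,d\epsilon}{(z+\epsilon)^j}. \tag{5}
$$

Explicitly, $G_1=2-2\sqrt{\pi z}\,e^z\,{\rm erfc}\sqrt z$ and $G_2=-G_1'$.

We describe the state at freeze-out by

$$R_1=n_1k(x_1)/H_1,\qquad P=R_1\max(1,\theta_1).$$

Finally, let $\Lambda=x\mathfrak s/H=\sqrt{\pi/45}\,\hat g\,mM_{\rm Pl}$, where $\hat g=h_{\rm eff}/\sqrt{g_{\rm eff}}$. The natural unit of cross section is

$$
\sigma_*=\frac1{\Lambda Y_\infty}=\frac{8.3\times10^{-27}\,{\rm cm^3\,s^{-1}}}{\hat g}\;\frac{0.12}{\Omega h^2}. \tag{6}
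$$

### A. The largest signal

Choose any $x_2>x_1$, and evaluate Λ and $\sigma_*$ with a lower bound for $\hat g$ on $[x_1,x_2]$. We show that every solution of (2) satisfies

$$
\boxed{\;\sigma_0\le\frac{r\,\sigma_*}{c\,\Delta\,\big[\Phi(b)-1/(\Delta x_2)\big]}\;} \tag{7}
$$

whenever the bracket is positive. Here

$$
c=\frac{60}{49}\sqrt{\frac\pi7}\simeq0.820,\qquad b=\frac{G_2(z_1)}{cP},\qquad
\Phi(b)=\min_{z\ge0}\,[\,bz+G_1(z)\,].
$$

We have $G_1\ge2-2\sqrt{\pi z}$, and Jensen's inequality gives $G_1\ge1/(z+3/2)$. These imply

$$
\Phi(b)\ge\max\big(2-\pi/b,\;2\sqrt b-3b/2\big). \tag{8}
$$

DM could escape annihilation by changing the shape of its distribution or by becoming hot. We control the two effects in turn.

**Shape.** We use the classical extremal property of the parabolic density [15]. Let $p$ be a probability density on $\mathbb R^3$ with second moment $3\tau$. Put $U^2=7\tau$ and
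$$p_0=\frac{15}{8\pi U^5}(U^2-u^2)_+ .$$
This has the same mass and second moment as $p$, so

$$\int p\,p_0\ge\frac{15}{8\pi U^5}\int p\,(U^2-u^2)=\int p_0^2 .$$

From $p^2\ge2pp_0-p_0^2$ we obtain

$$
\int p^2\ge\frac{15}{14\pi U^3}=c\,(4\pi\tau)^{-3/2}. \tag{9}
$$

The right side is $c$ times the value for a Gaussian with the same second moment.

Now $K_0=\sigma_0\int_0^\infty \ell\,e^{-\ell}e^{-\ell w/\Delta}\,d\ell$ is a positive mixture of Gaussians in $v$. Each is proportional to $g*g$, with $g$ a centred Gaussian density, and
$$\int F\,(g*g*F)=\int(F*g)^2 .$$
Apply (9) to $p=F*g$. Its second moment is unchanged if $F$ is replaced by the Maxwellian of the same energy, and that replacement makes $p$ Gaussian. Integrating over $\ell$ and using (4), we find for every $F$

$$
Q\ge\frac cr\,k(x/\theta). \tag{10}
$$

**Heating.** The gas can become hotter than the bath only by losing particles. To exploit this, define
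$$Z=\frac1{Y\max(1,\theta)}.$$
Recall that $d\ln x/dt\le H$. There are two cases.

* If $\theta\ge1$, the second relation in (3) gives $d\ln(Y\theta)/d\ln x\le-1$. Hence $dZ/dx\ge Z/x$.
* If $\theta\le1$, the first relation in (3) and Eq. (10) give $dZ/dx\ge q(x)$, where $q=(c/r)\Lambda\sigma_0\Delta^2G_2(\Delta x)$ is decreasing.

Thus, almost everywhere,

$$
\frac{dZ}{dx}\ge\min\Big(\frac Zx,\;q(x)\Big). \tag{11}
$$

Both elastic collision terms have dropped out.

Set $j(x)=\min(Z_1/x_1,\,q(x))$ and $\underline Z=Z_1+\int_{x_1}^xj\,dx'$. Since $j$ is non-increasing, $\underline Z\ge xj$. Therefore $\underline Z'=j\le\min(\underline Z/x,q)$. The right side of (11) is Lipschitz in $Z$, so the comparison principle gives $Z\ge\underline Z$.

By the definition of $P$, we have $Z_1/x_1\ge(c/r)\Lambda\sigma_0\Delta^2b$. Consequently

$$
\frac1{Y_\infty}\ge Z(x_2)\ge\int_0^{x_2}j\,dx\ge\frac cr\Lambda\sigma_0\Delta\int_0^{\Delta x_2}\min(b,G_2)\,dz .
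$$

Extended to infinity, the last integral equals $\Phi(b)$. The added tail is at most $G_1(\Delta x_2)\le1/(\Delta x_2)$. This proves (7).

Only a lower bound on $K$ was used, so (7) remains true if other annihilation channels are added.

### B. The smallest signal

Now take $\delta>0$, and evaluate $\sigma_*$ at $x_1$. The lower bound is

$$
\boxed{\;\sigma_0\ge\frac{x_1\sigma_*}{\min\big(1,\;2.62\sqrt{z_1}\big)+z_1^2G_2(z_1)/R_1}\;} \tag{12}
$$

With the entry 1 in the minimum, it holds for every solution of (2). The second entry applies in the narrow-pole limit, $K=K_0$ and $\Delta=\delta$, in either of two cases:

* Self-scattering is absent, and $Q_1\le Q_*\equiv\frac43\sigma_0(5z_1/2)^{3/2}$. Any initial Maxwellian with $\theta_1\ge1/2$ meets this condition.
* Self-scattering keeps $F$ Maxwellian at its own temperature, and $\theta_1\ge1/2$.

In both cases $\Gamma_{\rm el}(t)$ is arbitrary. The main step is to show

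$$
Q\le Q_*(a/a_1)^3. \tag{13}
$$

**No self-scattering.** Annihilation contributes $\dot F=-nF(K*F-Q)$, and therefore
$$\dot Q|_{\rm ann}=-2n\,{\rm Var}_F(K*F)\le0 .$$
This is the variance identity behind Fisher's theorem of natural selection [16].

For the remaining terms, pass to Fourier space. There $Q=\int\hat K|\hat F|^2d^3\xi/(2\pi)^3$, and
$$\hat K=8\pi^2\sigma_0\delta^{3/2}e^{-2\sqrt\delta\,|\xi|}$$
is positive and radially decreasing. Integrating the drift term by parts gives

$$
\dot Q\le3HQ+\Gamma_{\rm el}\Big(3Q-\frac{2D}x\Big),\qquad D=\int\xi^2\hat K|\hat F|^2\frac{d^3\xi}{(2\pi)^3}.
$$

As in Nash's inequality [17], we use $\hat K|\hat F|^2\le\hat K(0)$. At fixed $Q$, the smallest $D$ comes from filling a ball of radius $\xi_0$, where $Q=\hat K(0)\xi_0^3/6\pi^2$. Thus $D\ge\frac35\xi_0^2Q$.

The coefficient of $\Gamma_{\rm el}$ is then non-positive whenever $\xi_0^2\ge5x/2$, that is, whenever $Q\ge Q_*(x/x_1)^{3/2}$. Since $a/a_1\ge x/x_1\ge1$, the ratio $Q/a^3$ cannot rise above $Q_*/a_1^3$. This proves (13).

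**Fast self-scattering.** In a Maxwellian, the relative and centre-of-mass velocities are independent. As $K$ decreases with $v$, annihilating particles carry no more than the mean energy. Hence $a^2\langle u^2\rangle$ cannot decrease while $\theta\le1$, which gives $\langle u^2\rangle\ge(3/2x_1)(a_1/a)^2$. Then

$$Q\le\hat K(0)\int F^2\le\hat K(0)\Big(\frac{x_1}{2\pi}\Big)^{3/2}\Big(\frac a{a_1}\Big)^3<Q_*\Big(\frac a{a_1}\Big)^3 .$$

**Integration.** For $\delta>0$ we always have $Q\le\sigma_0$. With $\zeta=a/a_1$ and $H\ge H_1/\zeta^2$, Eq. (3) gives

$$
\frac1{Y_\infty}-\frac1{Y_1}\le\frac{\Lambda_1}{x_1}\int_1^\infty\frac{d\zeta}{\zeta^2}\min(\sigma_0,Q_*\zeta^3)
\le\frac{\Lambda_1\sigma_0}{x_1}\min\Big[1,\;\frac32\Big(\frac{Q_*}{\sigma_0}\Big)^{1/3}\Big].
$$

Inserting $1/Y_1=\Lambda_1k(x_1)/(x_1R_1)$ yields (12).

### C. Sharpness

Take a narrow pole and constant $\hat g$, and let $\delta\to0^+$ with $x_1$, $R_1$ and $P$ fixed. Then $b\to\infty$ and $\Phi\to2$. Under their respective hypotheses, the two bounds become

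$$
(0.38-o(1))\sqrt{\frac{x_1}{\delta}}\;\le\;\frac{\langle\sigma v\rangle_{\gamma\gamma}}{B_{\gamma\gamma}\,\sigma_*}\;\le\;\frac{0.61+o(1)}{\delta}, \tag{14}
$$

where the line is evaluated at zero velocity.

* **Kinetic equilibrium.** Here $1/Y_\infty=1/Y_1+\Lambda\sigma_0\delta\,G_1(z_1)$, so $\sigma_0\delta/\sigma_*\to1/2$. The upper bound is therefore optimal to within the factor $1/c\simeq1.22$.

* **No elastic scattering.** Start from a thermal Maxwellian. Then $YF$ is at most $Y_1$ times the freely redshifted Maxwellian, whose variance per component is $x_1/x^2$. Jensen's inequality applied to $\exp(x^2u^2/4x_1)$ gives
$$\langle u^2\rangle\le4Lx_1/x^2,\qquad L=\ln(2^{3/2}Y_1/Y_\infty).$$
For $x^2\ge4Lx_1/3\delta$, Eq. (10) then gives $Q\ge c\,\sigma_0G_2(1)$, with $G_2(1)\simeq0.274$. Integrating (3),
$$\sigma_0\le5.2\,\sigma_*\sqrt{Lx_1/\delta}.$$
Moreover $Y_1/Y_\infty\le1+R_1\sigma_0/k(x_1)$, so $L=O(\ln(1/\delta))$. The exponent in the lower bound is therefore optimal too.

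## III. Photon signal with $\tilde\nu_R$ dark matter

We impose three requirements on the sneutrino:

* a thermal abundance $\Omega h^2=0.12$;
* the H.E.S.S. limit on $\langle\sigma v\rangle_{\rm line}=\langle\sigma v\rangle_{\gamma\gamma}+\frac12\langle\sigma v\rangle_{\gamma Z}$, which is $2.3\times10^{-28}\,{\rm cm^3\,s^{-1}}$ at 1 TeV for an Einasto profile [6];
* the LZ spin-independent limit, about $3\times10^{-47}\,{\rm cm^2}$ at 1 TeV [7].

For numerical statements we adopt the freeze-out inputs $x_1=25$, $R_1\ge1$ and $P\le25$. The usual criterion $Y_1=2.5\,Y_{\rm eq}$ gives $R_1\simeq x_1/2$, so this allows the DM to be up to twice as hot as the bath at freeze-out.

### A. $\tilde\nu_R$ and the NMSSM with real couplings

Benchmark B of [2] uses the CP-even pole. It quotes $\delta=0.007$, $B_{\gamma\gamma}=1.5\times10^{-4}$ and $\langle\sigma v\rangle_{\gamma\gamma}=2\times10^{-27}\,{\rm cm^3\,s^{-1}}$. These imply $\sigma_0=1.3\times10^{-23}\,{\rm cm^3\,s^{-1}}$ and $r\simeq1$.

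Here $G_2(0.175)=1.78$ and $b=0.087$, so (8) gives $\Phi\ge0.458$. We use only $\hat g\ge2$, which holds throughout the radiation era, so that the term $1/(\Delta x_2)$ is negligible. Eq. (7) then gives

$$\Omega h^2\le0.015,$$

against the quoted value 0.10. Taken at face value, these numbers are mutually inconsistent, and no departure from kinetic equilibrium after freeze-out can reconcile them.

### B. $\tilde\nu_R$ and the NMSSM with a complex trilinear term

We keep the scale-invariant superpotential, displaying two right-handed generations:

$$
W\supset\lambda\hat S\hat H_u\!\cdot\!\hat H_d+\frac\kappa3\hat S^3+\frac y2\hat S\hat N^2+\frac{y'}2\hat S\hat N'^2 .
$$

The soft terms include $m_0^2|\tilde N|^2+(\frac12yA_rS\tilde N^2+{\rm h.c.})$. Only $A_r$ is complex, so the Higgs sector conserves CP at tree level. We write $\langle S\rangle=s$, $\mu=\lambda s$ and $v_u^2+v_d^2=v_0^2=(174\ {\rm GeV})^2$.

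The gauginos, the other sfermions and the third right-handed generation are taken heavy. Neutrino Yukawa couplings of order $10^{-6}$ let $N'$ and the heavier R-odd states decay, and are otherwise negligible.

A complex trilinear term was tried in the MSSM part of [2], where the continuum flux excluded it. CP-mixed NMSSM sneutrinos were studied in [18], with spontaneous phases in the Higgs sector. What we add is the cancellation (17) below and its use for the line.

#### 1. Single-component dark matter

The terms quadratic in $\tilde N$ are

$$
V=(m_0^2+y^2|S|^2)|\tilde N|^2+y\,{\rm Re}(B\tilde N^2),\qquad
B=A_rS+\kappa S^{*2}-\lambda(H_u^0H_d^0)^* .
$$

The lighter real eigenstate χ has the field-dependent mass

$$
m^2=m_0^2+y^2|S|^2-y|B|. \tag{15}
$$

Its cubic couplings are the first derivatives of (15). Let φ be the phase of $B$ in the vacuum, so that $d|B|={\rm Re}(e^{-i\varphi}dB)$. Expand $S=s+(h_s+iA_s)/\sqrt2$, and denote the SM-like and heavy CP-even doublet directions by $h$ and $H$. Along these four directions,

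$$
\sqrt2\,dB=(A_r+2\kappa s)h_s+i(A_r-2\kappa s)A_s-\lambda v_0(h\sin2\beta+H\cos2\beta).
$$

Eliminating $A_r=B/s-\kappa s+\lambda v_uv_d/s$, we obtain

$$
\begin{aligned}
\sqrt2\,C_{A_s}&=y\,(3\kappa s-\lambda v_uv_d/s)\sin\varphi,\\
\sqrt2\,C_{h_s}&=2y^2s-y|B|/s-y\,(\kappa s+\lambda v_uv_d/s)\cos\varphi,\\
\sqrt2\,(C_h,\,C_H)&=y\lambda v_0\cos\varphi\,(\sin2\beta,\,\cos2\beta).
\end{aligned}\tag{16}
$$

For real parameters $C_{A_s}=0$, which is why [2] needed a degenerate partner. Choose instead

$$
A_r=-\kappa s+\frac{\lambda v_uv_d}{s}+2iys . \tag{17}
$$

Then $\varphi=\pi/2$ and $|B|=2ys^2$. **All three CP-even couplings vanish, whatever the Higgs mixing, while $C_{A_s}\simeq3y\kappa s/\sqrt2$ is maximal.**

With $m_N=ys$, the two sneutrinos have squared masses $m^2=m_0^2-m_N^2$ and $m^2+4m_N^2$. Choosing $m_N^2<m_0^2<2m_N^2$ closes the channel $\chi\chi\to NN$ without an additional Majorana mass.

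The state $A_s$ is a pure singlet when $A_\lambda=2\kappa s$. The $h$–$h_s$ mass term then vanishes for $\sin2\beta=\lambda/2\kappa$, and $M^2\simeq-3\kappa A_\kappa s$ fixes δ [19]. We adopt these choices.

#### 2. The line and the relic density

The higgsino loop and the $N'$ channel give the standard pseudoscalar widths

$$
\gamma_{\gamma\gamma}=\frac{\alpha^2m^2f^2}{32\pi^3s^2},\qquad
f=\frac{\arcsin^2(m/\mu)}{(m/\mu)^2},\qquad
\gamma_{N'}=\frac{y'^2}{32\pi}\sqrt{1-\frac{y'^2s^2}{m^2}} . \tag{18}
$$

For $m\gg m_Z$, the diphoton share of all electroweak gauge boson modes is
$$\frac{4}{\cos^{-4}\theta_W+3\sin^{-4}\theta_W}=0.069,$$
and $\gamma_{\gamma Z}/\gamma_{\gamma\gamma}=2\cot^22\theta_W=0.81$. The total width is thus $\gamma=\gamma_{\gamma\gamma}/0.069+\gamma_{N'}$.

For $\gamma\ll\delta$, Eq. (1) gives

$$
\langle\sigma v\rangle_{\gamma\gamma}=\frac{9\alpha^2y^2\kappa^2f^2}{512\pi^3m^2\delta^2}
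=3.5\times10^{-31}\,{\rm cm^3\,s^{-1}}\Big(\frac{y\kappa f}{\delta}\Big)^2\Big(\frac{\rm TeV}m\Big)^2. \tag{19}
$$

The line is independent of $y'$, whereas $\sigma_0\propto\gamma$ grows with it. Suppose that varying $y'$ carries $\sigma_0$ from below (12) to above (7), both evaluated at $\Omega h^2=0.12$. The relic is overabundant at the first end and underabundant at the second. By continuity, some $y'$ gives the observed density, with the line still given by (19). The elastic rates never have to be computed.

Table I gives an example.

| Input | Value | Derived quantity | Value |
|---|---|---|---|
| $\lambda,\ \kappa,\ y$ | 0.65, 0.45, 0.65 | $m$; partner mass | 1.00; 2.79 |
| $s$ | 2.0 | $\mu=m_N$; singlino mass | 1.3; 1.8 |
| $\tan\beta$ | 2.34 | $m_{h_s}$; $m_H$ | 1.4; 3.1 |
| $A_\lambda$ | 1.8 | $M$; $A_\kappa$ | 1.97; −1.43 |
| $A_r$ | $-0.90+2.6\,i$ | $C_{A_s}$; $f$ | 1.24; 1.30 |
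| $m_0$ | 1.64 | $\langle\sigma v\rangle_{\gamma\gamma}$ | $5.7\times10^{-29}$ |
| δ | 0.03 | $\langle\sigma v\rangle_{\rm line}$ | $8.0\times10^{-29}$ |

*Table I. A benchmark with a tree-level spectrum. Dimensionful parameters are in TeV and cross sections in cm³ s⁻¹.*

At this point $r=1.022$, $G_2(0.75)=0.390$, $b=0.019$ and $\Phi\ge0.247$. In (7) we take $x_2=1000$, for which $\hat g\ge8$. In (12) we use $\hat g(x_1)\le10$ and the entry that holds for all collision terms. The observed density requires

$$
1.7\times10^{-26}\le\frac{\sigma_0}{\rm cm^3\,s^{-1}}\le2.1\times10^{-25}. \tag{20}
$$

Eq. (1) reads $\sigma_0=2.5\times10^{-21}\,\gamma\ {\rm cm^3\,s^{-1}}$. This equals $1.1\times10^{-26}$ at $y'=0.02$ and $2.4\times10^{-25}$ at $y'=0.10$. **Hence $\Omega h^2=0.12$ for some $y'$ between 0.02 and 0.10, whatever the kinetic history.** The line lies a factor of three below the H.E.S.S. limit.

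We estimate the omitted processes to be small. The largest open non-resonant channel is $t\bar t$ through the heavy doublet pseudoscalar, whose coupling to χ is $y\lambda v_0/\sqrt2$. It contributes about $2\times10^{-29}\,{\rm cm^3\,s^{-1}}$. The higgsinos, $N$ and $h_s$ are at least 30% heavier than χ, so coannihilation and the closed channels are Boltzmann suppressed.

The $N'$ channel is needed. If the gauge boson modes alone set the abundance at 1 TeV, Eq. (12) would give $\langle\sigma v\rangle_{\rm line}\gtrsim10^{-27}\,{\rm cm^3\,s^{-1}}$ for any $\delta>0$, above the limit.

For comparison with [2], rescale the masses to $m=130$ GeV. Eq. (19) then reaches the historical value $1.3\times10^{-27}\,{\rm cm^3\,s^{-1}}$ at $\delta\simeq0.05$. The pseudoscalar benchmark of [2] used $\delta=0.002$, in addition to the sneutrino degeneracy.

#### 3. Constraints from direct detection

At the point (17), the tree-level spin-independent amplitude is zero. Away from it, $h$ exchange dominates and has the Higgs-portal form [20]:

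$$
\sigma_{\rm SI}=\frac{f_N^2m_p^4}{4\pi m_h^4m^2}\Big(\frac{y\lambda\sin2\beta\cos\varphi}{2}\Big)^2 ,\qquad f_N\simeq0.3 .
$$

For Table I this is $2\times10^{-46}\cos^2\varphi\ {\rm cm^2}$. The LZ limit allows φ to differ from 90° by about 20°, so the cancellation need not be precise.

## IV. Summary and Conclusions

We have bounded the resonant line of a thermal relic without assuming kinetic equilibrium. The upper bound (7) holds for arbitrary elastic scattering and is asymptotically optimal to within 22%. The lower bound (12) has the optimal exponent. Both follow from Eq. (2), with the state at freeze-out as an explicit input. The $\delta^{-1/2}$ form of the lower bound has not been proved for intermediate self-scattering rates.

In the scale-invariant NMSSM, one phase removes both the sneutrino degeneracy and the extra Majorana mass required in [2], and it cancels tree-level spin-independent scattering. The line is given by (19), and the two bounds establish that the observed abundance can be obtained independently of it.

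The benchmark is a leading-order construction. We have not computed loop corrections to the spectrum or electric dipole moments, nor checked global vacuum stability, and we assume that stop loops bring $m_h$ to 125 GeV. The window (20) lies at or below the dwarf-galaxy continuum limits, which are a few times $10^{-25}\,{\rm cm^3\,s^{-1}}$ for hadronic channels at 1 TeV [21]. We have not recast those limits for the $N'$ spectrum, and Galactic-centre continuum data [22] may probe the upper part of the window. A threefold gain in line sensitivity at 1 TeV would test the benchmark directly.

## References

1. C. Weniger, arXiv:1204.2797.
2. A. Chatterjee, D. Das, B. Mukhopadhyaya and S. K. Rai, arXiv:1401.2527.
3. D. G. Cerdeño and O. Seto, arXiv:0903.4677.
4. D. Das, U. Ellwanger and P. Mitropoulos, arXiv:1206.2639.
5. Fermi-LAT Collaboration, arXiv:1506.00013.
6. H.E.S.S. Collaboration, arXiv:2608.07234.
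7. LZ Collaboration, arXiv:2410.17036.
8. D. G. Cerdeño, M. Peiró and S. Robles, arXiv:1507.08974.
9. J. Lian and J. M. Yang, arXiv:2609.15742.
10. M. Ibe, H. Murayama and T. T. Yanagida, arXiv:0812.0072; W.-L. Guo and Y.-L. Wu, arXiv:0901.1450.
11. X.-J. Bi, P.-F. Yin and Q. Yuan, arXiv:1106.6027.
12. M. Duch and B. Grzadkowski, arXiv:1705.10777.
13. G. Bélanger, S. Chakraborti, C. Delaunay and M. Jomain, arXiv:2503.08897.
14. T. Binder, T. Bringmann, M. Gustafsson and A. Hryczuk, arXiv:1706.07433 and arXiv:2103.01944; G. Arcadi, M. Benaco, M. Di Mauro, S. Nurmi and K. Tuominen, arXiv:2611.28230.
15. J. L. Hodges and E. L. Lehmann, Ann. Math. Statist. 27, 324 (1956); V. A. Epanechnikov, Theory Probab. Appl. 14, 153 (1969).
16. R. A. Fisher, *The Genetical Theory of Natural Selection* (Oxford, 1930).
17. J. Nash, Amer. J. Math. 80, 931 (1958).
18. K. Huitu, J. Laamanen, L. Leinonen, S. K. Rai and T. Rüppell, arXiv:1209.6302.
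19. U. Ellwanger, C. Hugonie and A. M. Teixeira, arXiv:0910.1785.
20. J. M. Cline, K. Kainulainen, P. Scott and C. Weniger, arXiv:1306.4710.
21. A. McDaniel et al., arXiv:2311.04982.
22. H.E.S.S. Collaboration, arXiv:2207.10471.
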